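# Flavor asymmetry from isospin transfer in polarized Drell-Yan processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an isospin sum rule for the hadrons that accompany a Drell-Yan pair. To all orders in $\alpha_s$ at leading power, the mean isospin lost by one beam hemisphere is that of the annihilating parton. No fragmentation or fracture function enters, and spectator interactions cancel. The sum rule splits each polarized cross section into two flavor channels. They give the ratio $\bar d/\bar u$ of the helicity and transversity distributions in closed form, with no model of the deuteron and no assumption on $d/u$. At large negative $x_F$, the proton-deuteron reaction alone suffices. With proton-proton data added, the ratio follows at any $x_F$, neglecting only the product of two strange or heavier distributions.

## 1 Introduction

The light antiquark sea of the proton is not flavor symmetric [1], and $W$ production indicates that the same is true of its helicity distributions [2]. For transversity the question is open. A fit to semi-inclusive data favors a negative $\Delta_T\bar u$ at about two standard deviations [3], whereas a lattice calculation is consistent with a symmetric sea [4].

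Kumano and Miyama [5] proposed to compare polarized proton-deuteron ($pd$) and proton-proton ($pp$) Drell-Yan cross sections. Their result is

$$
R_{pd}\equiv\frac{\Delta_{(T)}\sigma_{pd}}{2\Delta_{(T)}\sigma_{pp}}\ \longrightarrow\ \frac{1+r(x_2)}{2},
\qquad r\equiv\frac{\Delta_{(T)}\bar d}{\Delta_{(T)}\bar u},
\tag{1}
$$

where $\Delta_{(T)}$ denotes helicity or transversity. It requires leading order, the limit $x_F\to1$, a negligible $d$ quark in the beam, and a deuteron made of two free nucleons. Without the last two assumptions it becomes

$$
R_{pd}\longrightarrow n\,\frac{(4+\rho)(1+r)}{2(4+\rho r)} .
\tag{2}
$$

Here $\rho$ is the polarized $d/u$ ratio at $x_1$, and $n$ is the nuclear modification of the polarized sea at $x_2$. One measured number thus depends on three unknowns. For example, a $D$-state depolarization $n=0.925$ makes a symmetric sea look like $r=0.85$ in Eq. (1).

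The polarized cross sections are now known at next-to-leading order (NLO) [6] and at the next order [7]. The transverse-momentum-dependent distributions (TMDs) have been matched to collinear ones at three loops [8]. These advances do not remove $\rho$ or $n$. Nuclear corrections have been calculated in models for the unpolarized reaction [9].

We remove these unknowns by using the hadrons produced with the pair. The idea that fragments retain the quantum numbers of a parton is due to Feynman [10]. In cascade models, electric charge leaks away while isospin is retained [11]. Spectator jets and hadrons produced with a lepton pair were considered in Ref. [12]. Recent work analyzes the leakage in QCD [13] and uses charge flow for spin measurements in lepton scattering [14]. Hadron collisions pose a further problem. The associated spectra have been described by fracture functions [15], but spectator interactions spoil their factorization [16].

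We show that the isospin-weighted sum of these spectra nevertheless factorizes, with the ordinary parton distributions. To our knowledge, this all-order statement and its use for the polarized sea are new.

The sum rule is derived in Sec. 2. In Sec. 3 we solve for the flavor asymmetry and discuss the limitations of the method. Section 4 is a summary.

## 2 Isospin transfer in the Drell-Yan process

Consider $A+B\to\ell^+\ell^-+X$ through a photon, with $A$ moving along $+z$. The pair has mass $Q$, rapidity $y$ and transverse momentum $Q_T$. We set $x_{1,2}=(Q/\sqrt s)e^{\pm y}$ and $x_F=x_1-x_2$, with $s$ and $x_2$ defined per nucleon for a nucleus. Isospin symmetry is assumed throughout.

The symbol $d\sigma$ denotes one of two double-spin differences:

- the longitudinal difference, integrated over the lepton angles;
- the $\cos(2\phi-\phi_A-\phi_B)$ moment of the transverse difference, where $\phi$, $\phi_A$ and $\phi_B$ are the azimuths of the lepton and the two spins.

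The tensor polarization of a deuteron does not change under spin reversal and drops out of both [17].

Let $t$ denote the third component of isospin and $\eta$ the pseudorapidity. Choose a bounded weight $w(\eta)$ that tends to 1 for $\eta\to+\infty$ and to 0 for $\eta\to-\infty$, at least as fast as $e^{-|\eta|}$. The simplest choice is $w=\theta(\eta)$. The forward isospin of a final state is

$$
I(X)=\sum_{h\in X}t_h\,w(\eta_h-y),
\tag{3}
$$

with hadrons counted before weak decays. Weighting each event by $2[t_A-I(X)]$ defines the isospin-transfer cross section

$$
d\sigma^I=2t_A\,d\sigma-2\sum_h t_h\int d\eta\;w(\eta-y)\,
\frac{d\sigma(AB\to\ell^+\ell^-hX)}{d\eta}.
\tag{4}
$$

We work with the transform

$$
\sigma_{AB}(x_1,x_2,b)=\frac1{\cal N}\int d^2Q_T\,J_0(bQ_T)\,
\frac{d\sigma}{dx_1dx_2\,d^2Q_T},
\tag{5}
$$

and define $\sigma^I_{AB}$ in the same way. The factor $\cal N$ is the known product of the Born factor and the hard function. The small parameter is $\epsilon=\max(1/b,\Lambda)/Q$, where $\Lambda$ is a hadronic scale.

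We take two statements from the proof of TMD factorization [18], which holds for any polarization.

**(i) Leading regions.** A leading region of a cut graph has an uncut hard subgraph on each side of the cut, containing the photon vertex. It also has collinear subgraphs $C_A$ and $C_B$ and a soft subgraph $S$, which includes the Glauber exchanges between spectators. Each collinear subgraph sends one quark or antiquark into each hard subgraph. All other lines joining different subgraphs are gluons. Other regions are suppressed by at least one power of $\epsilon$, up to logarithms.

**(ii) Factorization.** Let $\sigma_a$ collect the leading regions in which $C_A$ supplies the quark or antiquark $a$. If overlaps are subtracted and all cuts are summed with equal weight, the Glauber contributions cancel, and

$$
\sigma_{AB}=\sum_a\sigma_a,\qquad
\sigma_a=9e_a^2\,f_a^A(x_1,b)\,f_{\bar a}^B(x_2,b).
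\tag{6}
$$

This holds for each $a$ separately, because the cut sums, contour deformations and Ward identities of the proof never change the flavor of a line.

In Eq. (6), $f$ is the helicity or transversity TMD [19]. We fix the renormalization scale and choose the rapidity scales $\zeta_i=x_i^2s$, so that at fixed $s$ each TMD depends only on its own $x_i$ and on $b$. The weight $9e_a^2$ is exact for three active flavors. With more flavors, a three-loop term proportional to $\sum_fe_f$ corrects it [20]. This changes the numerical coefficients in Sec. 3 at $O(\alpha_s^3)$ but leaves the following sum rule intact.

**Sum rule.** To all orders in $\alpha_s$, for any hadrons $A$ and $B$ and any allowed $w$,

$$
\boxed{\ \sigma^I_{AB}=\sum_a 2t_a\,\sigma_a\ }
\tag{7}
$$

up to $O(\epsilon)$ corrections, modulo logarithms. The derivation has four steps.

*Step 1: closed loops carry no isospin.* Take a closed quark loop of flavor $f$ that has only gluon vertices. Its contribution to $I(X)$ is $t_f\sum_k\pm w(\eta_k-y)$. The sum runs over the lines of the loop that cross the cut, with the upper sign for quarks.

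The flavor $f$ is summed independently of the rest of the graph. For strange and heavier quarks $t_f=0$. The $u$ and $d$ loops are equal at fixed momenta, and $t_u=-t_d$. The contribution therefore cancels in the integrand, for every cut and every $w$.

*Step 2: only $C_A$ is weighted.* By (i), $S$ contains no photon vertex and is attached only by gluons. All its quark lines are loops of the kind treated in Step 1, so $S$ drops out of $I(X)$. The hard subgraphs are not cut. At leading power, $w=1$ on the lines of $C_A$ and $w=0$ on those of $C_B$. Hence $I(X)$ may be replaced by the total $t$ of the cut lines of $C_A$.

*Step 3: this total does not depend on the cut.* On one side of the cut, $C_A$ receives the hadron $A$, emits the parton $a$, and otherwise exchanges only gluons. Flavor conservation gives

$$
\sum_{k\in C_A\cap\,{\rm cut}}t_k=t_A-t_a
\tag{8}
$$

wherever the cut is placed. Applied to each flavor number, the same argument shows that $a$ is the same on both sides. The event weight is therefore the constant $2t_a$.

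*Step 4: the subtractions carry the same constant.* A subtraction term approximates the same graph in a smaller leading region. Passing to such a region can move uncut lines out of the hard subgraphs, which leaves the final state unchanged. It can also move gluons and closed loops into $S$, which by Step 1 leaves the weight unchanged. Thus $2t_a$ multiplies every cut and every subtraction term in $\sigma_a$. It can be taken outside the sums, and (ii) gives Eq. (7).

An argument about graphs might miss hadronization, which violates the analogous sum rules for electric charge and for single light flavors at leading power [11,13]. That violation comes from pairs created out of the vacuum, and Step 1 removes them without an expansion in $\alpha_s$. Indeed, $I(X)$ is the eigenvalue of a flux operator linear in the current $\frac12(\bar u\gamma^\mu u-\bar d\gamma^\mu d)$. The contraction of this current with itself is the difference of the $u$ and $d$ propagators, which vanishes in every gauge field.

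For the electromagnetic current, the same contraction leaves a difference between light and strange propagators. This is why isospin must be used instead of charge. Beyond perturbation theory we assume (i) and (ii), as every application of Drell-Yan factorization does.

We next turn to the $Q_T$-integrated cross sections used in Ref. [5]. Hard partons $k$ can now be emitted at wide angles. If $i$ is the parton supplied by $A$, Steps 1–3 give the partonic weight

$$
2\Big[t_i-\sum_kt_k\,w(\eta_k-y)\Big].
\tag{9}
$$

It is unchanged by gluon emission and by final-state collinear splitting. It is also unchanged by splitting along either beam, where $w=1$ or $w=0$. Soft pairs drop out by Step 1. The weight is therefore infrared and collinear safe. For this integrated case only, we assume the usual collinear factorization of such observables. The cross section is

$$
\sigma_{AB}=\sum_{ij}\int\frac{dz_1}{z_1}\frac{dz_2}{z_2}\,
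C_{ij}(z_1,z_2)\,f_i^A(x_1/z_1)\,f_j^B(x_2/z_2),
\tag{10}
$$

and $\sigma^I_{AB}$ has the same form with coefficients $C^I_{ij}$.

At NLO one parton is emitted. In the frame with $y=0$, its light-cone momenta obey $k^+-k^-=Q(1/z_1-1/z_2)$, so it moves forward exactly when $z_1<z_2$. For $w=\theta$, Eq. (9) then expresses the new coefficients through the known ones [6]:

$$
\begin{aligned}
C^I_{a\bar a}&=2t_a\,C_{a\bar a},\\
C^I_{ag}&=2t_a\,\theta(z_1-z_2)\,C_{ag},\\
C^I_{ga}&=-2t_a\,\theta(z_2-z_1)\,C_{ga}.
\end{aligned}
\tag{11}
$$

The collinear pole in the $ag$ channel lies at $z_1=1$, where the step function equals one, so the standard subtraction cancels it. The excluded region contributes a finite amount, since $\theta(z_2-z_1)/(1-z_1)$ is integrable. The $ga$ channel is its mirror image.

Equation (11) also checks the error in Eq. (7). Near $z_1=z_2=1$ one has $Q_T^2\simeq Q^2(1-z_1)(1-z_2)$. The excluded region then contributes $O(1/(QQ_T))$ to $d\sigma/dQ_T^2$, against $O(1/Q_T^2)$ for the leading term, so the correction is linear in $Q_T/Q$. Transversity has no gluon channel. For it, the flavor weighting of Eq. (7) holds through NLO at every $Q_T$, with no such correction.

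## 3 Light-antiquark flavor asymmetry

We write $u,d,\bar u,\bar d$ for the helicity or transversity distributions of the proton. Since the deuteron has isospin zero, its $u$ and $d$ distributions equal a single function $q_D$, and its $\bar u$ and $\bar d$ distributions equal a single function $\bar q_D$. We assume nothing else about these two functions. They include Fermi motion, the $D$ state, shadowing and any non-nucleonic component.

Define the measurable combinations $\sigma^\pm=(\sigma\pm\sigma^I)/2$. Equations (6) and (7) give

$$
\begin{aligned}
\sigma^+_{pp}&=4u(x_1)\bar u(x_2)+\bar d(x_1)d(x_2)+\tfrac12\Sigma_{pp},\\
\sigma^-_{pp}&=d(x_1)\bar d(x_2)+4\bar u(x_1)u(x_2)+\tfrac12\Sigma_{pp},\\
\sigma^+_{pd}&=4u(x_1)\bar q_D(x_2)+\bar d(x_1)q_D(x_2)+\tfrac12\Sigma_{pd},\\
\sigma^-_{pd}&=d(x_1)\bar q_D(x_2)+4\bar u(x_1)q_D(x_2)+\tfrac12\Sigma_{pd},
\end{aligned}
\tag{12}
$$

where $\Sigma$ is the sum of $\sigma_a$ over strange and heavier partons.

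At large positive $x_F$ the sea of the beam proton is negligible, and only the first term of each line remains. Then $\sigma^-_{pd}/\sigma^+_{pd}=\rho/4$ and $\sigma^-_{pp}/\sigma^+_{pp}=\rho r/4$. For $\rho\ne0$, Eq. (1) is replaced by

$$
r(x_2)=\frac{\sigma^-_{pp}\,\sigma^+_{pd}}{\sigma^+_{pp}\,\sigma^-_{pd}}
\qquad(x_F\to+1).
\tag{13}
$$

Both $\rho$ and $n$ have canceled, as have the luminosities, the degrees of polarization and the hard function. Since $\rho$ and $r$ are now measured, Eq. (2) determines the nuclear modification $n$.

At large negative $x_F$ the sea of the deuteron is negligible, and only the second terms remain. One reaction is then enough:

$$
r(x_1)=4\,\frac{\sigma^+_{pd}}{\sigma^-_{pd}}
=4\,\frac{\sigma_{pd}+\sigma^I_{pd}}{\sigma_{pd}-\sigma^I_{pd}}
\qquad(x_F\to-1).
\tag{14}
$$

Neither limit is necessary. We now keep every $u$ and $d$ term in Eq. (12) and drop only $\Sigma$, a product of two strange or heavier distributions. At fixed $s$ and $b$, choose two proton fractions $\xi_1,\xi_2$ and two deuteron fractions $\omega_1,\omega_2$. Form the measured $2\times2$ matrices

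$$
P_{ij}=\sigma^+_{pp}(\xi_i,\xi_j),\qquad
U_{ik}=\sigma^+_{pd}(\xi_i,\omega_k),\qquad
V_{ik}=\sigma^-_{pd}(\xi_i,\omega_k),
\tag{15}
$$

and set $N=V^{\rm T}P^{-1}U$. Suppose that $P$ and $U$ are invertible and that $N_{11}\neq0$. These conditions can be checked on the data. Then, at every $x$ with $\bar u(x)\ne0$,

$$
\boxed{\
r(x)=4\,\frac{\sigma^+_{pd}(x,\omega_2)-\kappa\,\sigma^+_{pd}(x,\omega_1)}
{\sigma^-_{pd}(x,\omega_2)-\kappa\,\sigma^-_{pd}(x,\omega_1)},
\qquad
\kappa=\frac{4N_{12}-N_{21}}{3N_{11}}\ }
\tag{16}
$$

To prove this, let $F$, $F'$ and $G$ be the matrices whose rows are $(4u,\bar d)$ at $\xi_i$, $(d,4\bar u)$ at $\xi_i$, and $(\bar q_D,q_D)$ at $\omega_k$, respectively. Equation (12) reads

$$
U=FG^{\rm T},\qquad V=F'G^{\rm T},\qquad P=FEF'^{\rm T},\qquad
E=\begin{pmatrix}0&1/4\\1&0\end{pmatrix}.
\tag{17}
$$

The hypotheses make $F$, $F'$ and $G$ invertible, so $N=GE^{-1}G^{\rm T}$. In components,

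$$
\begin{aligned}
N_{kl}&=\bar q_D(\omega_k)q_D(\omega_l)+4q_D(\omega_k)\bar q_D(\omega_l),\\
4N_{kl}-N_{lk}&=15\,q_D(\omega_k)\bar q_D(\omega_l).
\end{aligned}
\tag{18}
$$

It follows that $\kappa=\bar q_D(\omega_2)/\bar q_D(\omega_1)$, and the $\bar q_D$ terms cancel in Eq. (16). Its numerator and denominator become $\bar d(x)$ and $4\bar u(x)$, each multiplied by

$$
q_D(\omega_2)-\kappa\,q_D(\omega_1)=\frac{\det G}{\bar q_D(\omega_1)}\neq0 .
$$

This proves Eq. (16). Equation (18) also gives the parameter-free test $\det(4N-N^{\rm T})=0$.

The ratio obtained in this way is that of the TMDs at a given $b$. It is independent of the renormalization and rapidity scales, because TMD evolution is multiplicative and flavor blind. For $1/Q\ll b\ll1/\Lambda$ it is related to the collinear distributions by known matching coefficients [8]. For transversity, the one-loop coefficient at $\mu_b=2e^{-\gamma_E}/b$ is proportional to $\delta(1-x)$ [21]. Thus

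$$
r(x,b)=\frac{\Delta_T\bar d(x,\mu_b)}{\Delta_T\bar u(x,\mu_b)}
+O(\alpha_s^2)+O(b^2\Lambda^2).
\tag{19}
$$

For $Q_T$-integrated data, Eqs. (13) and (14) hold at leading order with the collinear distributions, and Eq. (11) supplies the NLO corrections.

Steps 1–4 make no reference to spin, so Eq. (7) applies to every leading-power structure function. In particular, take a transversely polarized proton and an *unpolarized* isoscalar nucleus. The $\sin(2\phi-\phi_A)$ moment couples the proton transversity to the Boer-Mulders function of the nucleus [19]. Its $J_1$ transform has the form of the last two lines of Eq. (12), with Boer-Mulders functions in place of $q_D$ and $\bar q_D$. Provided the quark function is nonzero, it cancels in Eq. (14). The transversity ratio then requires only one reaction and one polarized hadron.

The method has two main limitations. The first is the size of the power corrections. They are $O(\epsilon)$ at each perturbative order, but we have not derived their all-order size. Regge phenomenology, with a $\rho$-meson intercept near $1/2$, suggests $(\Lambda/Q)^{1/2}$, which is not small at $Q=5$ GeV.

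These corrections can be monitored. For $w=\theta(\eta-c)$, Eq. (4) shows that $d\sigma^I/dc$ is twice the isospin-weighted hadron density at rapidity $y+c$. The sum rule requires a plateau in $c$. If the departures from it have the form $e^{\pm\beta c}$, they cancel exactly in

$$
\frac{2\cosh(\beta\delta)\,\sigma^I(0)-\sigma^I(\delta)-\sigma^I(-\delta)}{2\cosh(\beta\delta)-2},
\tag{20}
$$

which corresponds to another allowed weight. The unpolarized sum rule, whose right-hand side is already known, provides a further test.

The second limitation is experimental. Identified hadron spectra are needed throughout one fragmentation region, including neutrons and the $K^0-\bar K^0$ difference. A spectrometer behind a hadron absorber cannot provide them. Either hemisphere will do, however, because the total $t$ is conserved. Since Eq. (4) is linear in single-hadron spectra, each species can be measured separately and corrected for efficiency, without reconstructing complete events. The $d$ channel is suppressed by its charge, and we have not estimated the required luminosity.

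## 4 Summary

We have shown that weighting Drell-Yan events by their isospin transfer multiplies each annihilation channel by the isospin of its parton. The result holds to all orders at leading power and rests on the standard factorization theorem. For $Q_T$-integrated cross sections we obtained the NLO coefficients.

The sum rule determines the helicity and transversity ratios $\Delta_{(T)}\bar d/\Delta_{(T)}\bar u$ through Eqs. (13), (14) and (16). These formulas need none of the leading-order, $u$-dominance or free-nucleon approximations behind Eq. (1), and Eq. (16) also dispenses with the large-$x_F$ limit. The cost is a more demanding measurement, with power corrections whose size remains to be established.
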